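\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ad}{\mathsf{AD}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\dc}{\mathsf{DC}}
\newcommand{\mc}{\mathsf{MC}}
\newcommand{\lsa}{\mathsf{LSA}}
\newcommand{\Det}{\mathsf{Det}_{\omega_1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\res}{\upharpoonright}

\begin{document}
\title{Lower bounds for determinacy of games of length $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

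\begin{abstract}
Suppose that all games of length $\omega_1$ with payoff ordinal definable from a real are determined. We show that there is an inner model with a Woodin limit of Woodin cardinals, or an inner model of the Largest Suslin Axiom, or an inner model of $\ad$ in which $\ad^+$ fails. In each case $\zf+\dc+\ad_\bR$ is consistent. The main step is an iteration game which ends after countably many rounds unless there is an inner model with a Woodin limit of Woodin cardinals.

We also give two conditions under which the Mouse Set Conjecture yields the first alternative, as conjectured by M\"uller.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the large cardinal strength of determinacy for games of length $\omega_1$. Such a game is specified by a payoff set $A\subseteq\omega^{\omega_1}$ and is played as follows:
\[
\begin{array}{c|cccccccc}
\mathrm{I} & n_0 & & n_2 & \cdots & n_\omega & & \cdots \\ \hline
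\mathrm{II} & & n_1 & & \cdots & & n_{\omega+1} & \cdots
\end{array}
\]
Player I moves at the even countable ordinals and Player II at the odd ones. The run is a win for Player I when it lies in $A$. We write $\Det$ for the statement that every such game whose payoff is ordinal definable from a real is determined.

Aguilera and M\"uller \cite{AM20} proved that $\boldsymbol\Pi^1_{n+1}$-determinacy for games of length $\omega^2$ gives, for each real $x$, a proper class model with $\omega+n$ Woodin cardinals which contains $x$. Their theorem has since been extended to all fixed countable lengths and one step beyond. In all of these results, no extender of the model obtained overlaps a Woodin cardinal.

At length $\omega_1$ much more is expected. Neeman and Woodin \cite{Ne04} obtained a model of $\Det$ from an iterable proper class model with a Woodin limit of Woodin cardinals that is countable in $V$. M\"uller \cite{Mu23} conjectured that, conversely, $\Det$ gives a model with a Woodin limit of Woodin cardinals.

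Let $\cW$ be the least inner model of $\zf$ containing every set of reals that is ordinal definable from a real. Under $\Det$ it satisfies $\ad$. The Largest Suslin Axiom, $\lsa$, is the theory $\zf+\ad^+$ together with the statement that there is a largest Suslin cardinal and that it belongs to the Solovay sequence. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume $\Det$ and let $x$ be a real. Then at least one of the following holds.
\begin{enumerate}
\item Some proper class model of $\zfc$ contains $x$ and has a Woodin cardinal that is a limit of Woodin cardinals.
\item $\cW$ has an inner model of $\lsa$ which contains all the reals.
\item $\ad^+$ fails in $\cW$.
\end{enumerate}
\end{theorem}

No model of $\ad$ is known in which $\ad^+$ fails. Each of the three alternatives is strong, so the theorem gives an unconditional lower bound.

\begin{corollary}\label{cor:con}
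If $\zfc+\Det$ is consistent, then so are
\begin{enumerate}
\item $\zf+\dc+\ad_\bR$, and
\item $\zfc$ + ``there is a cardinal $\lambda$ that is a limit of Woodin cardinals and of ${<}\lambda$-strong cardinals''.
\end{enumerate}
If $\zfc+\Det+{}$``$\cW\models\ad^+$'' is consistent, then so is $\lsa$.
\end{corollary}

The proof has three parts. Suppose that alternative (1) fails. First, we design an iteration game whose runs are all countable and which recognizes the mice well enough to place their reals in a countable set. Second, the winner of this game depends on its parameters in a Suslin and co-Suslin way. Third, if alternatives (2) and (3) also fail, then the mice capture all the ordinal definable reals of $\cW$, and this contradicts the first two parts.

\medskip
\noindent\textbf{Background.}
Neeman proved the determinacy of games of fixed countable length, of several kinds of games of variable countable length, and of open games of length $\omega_1$ \cite{Ne04,Ne07}. For fixed countable lengths the converse is due to Trang and Woodin \cite{Tr13}, to Aguilera and M\"uller \cite{AM20}, and to Aguilera and Gappo \cite{AG}. Gappo and M\"uller \cite{GM26} proved the first equivalence for games of variable length. Their large cardinal is a $\lambda$ below which the Woodin cardinals have order type $\lambda$. They note that the converses of Neeman's theorems for longer games are open.

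Several of our tools are borrowed. Games that bound the complexity of the reals in small mice go back to Martin, Steel, and Woodin; see \cite{MS94}, \cite{St95}, and \cite[Section 7]{St10}. Our game is a variant of their weak iteration game, and Lemma \ref{lem:long} is a well-known application of branch uniqueness. The propagation of scales by open games of length $\omega_1$ is a theorem of Steel \cite{St08}, and the device of offers used to prove it comes from Martin \cite{Ma83} and Steel \cite{St88}. The capturing theorem is due to Sargsyan \cite{Sa15} and to Sargsyan and Trang \cite{ST24}. What we add is the stopping rule in Definition \ref{def:game} and the way these tools are combined.

\medskip
\noindent\textbf{Further results.}
We do not prove M\"uller's conjecture. We do reach its conclusion under either of two additional hypotheses. Here $\mc$ is Mouse Capturing: every real that is ordinal definable from a real $x$ belongs to an $\omega_1$-iterable $x$-premouse.

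\begin{theorem}\label{thm:wlw}
Assume one of the following.
\begin{enumerate}
\item[(a)] $\Det$ holds and $\cW\models\mc+\Theta=\theta_0$.
\item[(b)] Some inner model of $\zf+\ad^++V=L(\wp(\bR))+\mc$ contains all the reals and contains a winning strategy for each projective game of variable countable length.
\end{enumerate}
Then every real belongs to a proper class model of $\zfc$ with a Woodin cardinal that is a limit of Woodin cardinals.
\end{theorem}

\noindent\textbf{Outline.}
Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:game} analyzes the iteration game, and Section \ref{sec:suslin} constructs the Suslin representations. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:app} contains the proofs of Corollary \ref{cor:con} and Theorem \ref{thm:wlw}.

\section{Preliminaries}\label{sec:prelim}

We work in $\zfc$ and write $\bR$ for $\omega^\omega$. Our references are \cite{Mo09} for descriptive set theory, \cite[Section 9.1]{Wo10} for $\ad^+$, and \cite{St10} for premice and iteration trees.

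\subsection{Games}
Moves may be bits, natural numbers, or reals. A real move is simulated by $\omega$ consecutive moves during which the opponent's moves are ignored. A \emph{position} is a countable sequence of moves. Positions, and other hereditarily countable objects, are coded by reals in the usual way.

For $A\subseteq\bR\times2^{<\omega_1}$, let $A^*$ be the set of pairs $(x,c)$ such that $c$ codes a position $p$ with $(x,p)\in A$. The \emph{open game} $G(A,x)$ is the game on $\{0,1\}$ of length $\omega_1$ which Player I wins if $(x,p)\in A$ for some countable initial segment $p$ of the run. Let
\[\Game A=\{x:\text{Player I has a winning strategy in }G(A,x)\}.\]

A game has \emph{variable countable length} if it is given by a set of terminal positions, divided into wins for the two players, such that every sequence of length $\omega_1$ has a terminal initial segment. The shortest such segment decides the run. The game is \emph{projective} if the two sets of wins are projective in the codes.

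\subsection{Premice}
Let $\Sigma$ be either empty or the iteration strategy of a countable hod mouse, as in \cite{Sa15,ST24}, and let $x$ be a real which codes that hod mouse. A $\Sigma$-premouse over $x$ records, besides its extenders, branches chosen by $\Sigma$ in a fixed order. If $\Sigma$ is empty, it is an ordinary $x$-premouse.

We need two features of this notion. Being a countable $\Sigma$-premouse is definable over $(\mathrm{HC},\in,\Sigma)$. Moreover, the first disagreement between two $\Sigma$-premice over $x$ concerns an extender, so comparison works as usual as long as all models are $\Sigma$-premice.

When $\Sigma$ and $x$ are fixed, \emph{premouse} means $\Sigma$-premouse over $x$. In particular, premice are wellfounded. A \emph{candidate} is a countable sound premouse which projects to $\omega$. A \emph{mouse of $W$} is a candidate with an $\omega_1$-iteration strategy in $W$ all of whose iterates are premice. Two premice are \emph{lined up} if one is an initial segment of the other. We write $M\|\gamma$ for $M|\gamma$ without its top extender. Branches of iteration trees are required to drop only finitely often.

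Let $M$ and $N$ be candidates that are not lined up. A \emph{coiteration} of $M$ and $N$ is a pair $(\cT,\cU)$ of padded $\omega$-maximal iteration trees on them, of the same length, in which all models are premice and the extenders are chosen by least disagreement. The branches at limit stages are arbitrary. Let $\gamma_\alpha$ be the least ordinal at which $\cM^\cT_\alpha$ and $\cM^\cU_\alpha$ disagree. For $\lambda$ a limit ordinal, put
\[
\cP_\alpha=\cM^\cT_\alpha\|\gamma_\alpha=\cM^\cU_\alpha\|\gamma_\alpha,\qquad
\delta_\lambda=\sup_{\alpha<\lambda}\gamma_\alpha,\qquad
\cC_\lambda=\bigcup_{\alpha<\lambda}\cP_\alpha .
\]

\begin{definition}
A set $A\subseteq\delta_\lambda$ is \emph{reflected} in $\cC_\lambda$ if the structure $(\cC_\lambda,A)$ is amenable and satisfies the following: there is a $\kappa$ such that for every $\nu$ some extender $E$ with critical point $\kappa$ has $i_E(\kappa)>\nu$ and $i_E(A\cap\kappa)\cap\nu=A\cap\nu$.
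\end{definition}

If $K\models\zfc$ and $\cC_\lambda=H_{\delta_\lambda}^K$, then $\delta_\lambda$ is Woodin in $K$ exactly when all its subsets in $K$ are reflected.

The next lemma collects standard facts. Items (1)--(3) come from the proofs of Theorem 3.11 and Corollary 3.12 in \cite{St10}, which use iterability only to continue the trees. Item (4) is the branch uniqueness theorem \cite[Theorem 6.10]{St10}.

\begin{lemma}\label{lem:facts}
Let $(\cT,\cU)$ be a coiteration of two candidates that are not lined up.
\begin{enumerate}
\item The models $\cM^\cT_\alpha$ and $\cM^\cU_\alpha$ are never lined up, so $\gamma_\alpha$ is always defined.
\item If $\alpha<\beta$, then $\gamma_\alpha$ is a cardinal of $\cP_\beta$ and $\cP_\alpha=\cP_\beta\|\gamma_\alpha$. Hence every bounded subset of $\gamma_\alpha$ in $\cP_\beta$ belongs to $\cP_\alpha$. For limit $\lambda$ we have $\delta_\lambda<\gamma_\lambda$.
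\item If the length is $\omega_1$, then $\cT$ and $\cU$ do not both have cofinal branches.
\item Let $b\neq c$ be cofinal branches of $\cT\res\lambda$, or of $\cU\res\lambda$. If $\delta_\lambda$ and $A\subseteq\delta_\lambda$ belong to the wellfounded parts of both direct limits, then $A$ is reflected in $\cC_\lambda$.
\end{enumerate}
\end{lemma}

\subsection{Models of determinacy}
Assume $\Det$. Then $\cW$ satisfies $\zf+\dc_\bR+\ad+V=L(\wp(\bR))$, and its sets of reals are exactly those that are ordinal definable from a real in $V$. A set is Suslin in $\cW$ exactly when it is the projection of a tree that is ordinal definable from a real in $V$. By the second periodicity theorem, if $B$ is Suslin and co-Suslin in $\cW$, then so is every set of reals definable over $(\mathrm{HC},\in,B)$.

\begin{lemma}\label{lem:nonsuslin}
Assume $\Det$. Then some set of reals in $\cW$ is not Suslin in $\cW$.
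\end{lemma}

\begin{proof}
Consider the relation ``$y$ is not ordinal definable from $x$ in $V$''. Its sections are nonempty, because wellorderable sets of reals are countable in $\cW$. If it were Suslin in $\cW$, leftmost branches would give a uniformizing function $F$ which is ordinal definable from some real $x$. Then $F(x)$ would be ordinal definable from $x$, a contradiction.
\end{proof}

\begin{definition}
Let $W$ be an inner model of $\ad$ containing all the reals. We say that $W$ is \emph{captured} if there is a $\Sigma$ as above, Suslin and co-Suslin in $W$, such that in $W$:
\begin{enumerate}
\item every set of reals is ordinal definable from $\Sigma$ and a real;
\item for a Turing cone of $x$, every real that is ordinal definable from $\Sigma$ and $x$ is definable over some mouse over $x$.
\end{enumerate}
\end{definition}

For example, a model of $\mc+\Theta=\theta_0$ is captured, with $\Sigma$ empty.

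\begin{theorem}[Sargsyan \cite{Sa15}, Sargsyan--Trang \cite{ST24}]\label{thm:ST}
Let $W$ be an inner model of $\zf+\ad^++V=L(\wp(\bR))$ containing all the reals. Suppose that $W$ has no inner model of $\lsa$ containing all the reals, and that some set of reals is not Suslin in $W$. Then $W$ is captured.
\end{theorem}

This statement combines two theorems of \cite{ST24}, the generation of pointclasses by hod pairs and Strong Mouse Capturing. Indeed, $W$ has a largest Suslin cardinal, so $\Theta=\theta_0$ or $\Theta=\theta_{\alpha+1}$ for some $\alpha$. In the first case take $\Sigma$ empty. In the second case the largest Suslin cardinal is above $\theta_\alpha$, since $\lsa$ fails. Take for $\Sigma$ the fullness preserving strategy with branch condensation of a hod pair generating the sets of Wadge rank below $\theta_\alpha$. It is Suslin and co-Suslin and has Wadge rank at least $\theta_\alpha$, which gives (1). Strong Mouse Capturing gives (2).

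We also use two theorems of Woodin; see \cite[Section 9.1]{Wo10} and \cite{StTr}.

\begin{theorem}[Woodin]\label{thm:Woodin}
Assume $\zf+\dc_\bR+\ad+V=L(\wp(\bR))$.
\begin{enumerate}
\item If $\ad^+$ holds, then $\Sigma^2_1$ has the scale property. In particular, every nonempty $\Sigma^2_1(x)$ set of reals has a member that is ordinal definable from $x$.
\item If $\ad^+$ fails, then there is an inner model of $\zf+\dc+\ad_\bR$.
\end{enumerate}
\end{theorem}

\section{An iteration game of variable countable length}\label{sec:game}

Fix $\Sigma$ and $x$ throughout this section. A coiteration of length $\omega_1$ always produces one Woodin cardinal.

\begin{lemma}\label{lem:long}
Let $(\cT,\cU)$ be a coiteration of length $\omega_1$, let $\cC=\cC_{\omega_1}$, and let $K=L(\cC)$. Then $K\models\zfc$, every bounded subset of $\omega_1$ in $K$ belongs to $\cC$, and $\omega_1^V$ is Woodin in $K$.
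\end{lemma}

\begin{proof}
The premouse $\cC$ has a definable wellorder, so $K\models\zfc$. All the $\cP_\alpha$ are countable. Hence $\cC$ has height $\omega_1$, and it satisfies $\zfc$ without Power Set because $\omega_1$ is regular.

Let $A\subseteq\omega_1$ belong to $K$. Take a countable elementary substructure $X$ of a large $H_\vartheta$ with $A,\cT,\cU\in X$. Let $H$ be its transitive collapse and let $\lambda=X\cap\omega_1$. Then $\delta_\lambda=\lambda$, and the collapse sends $\cT,\cU,\cC,A$ to $\cT\res\lambda$, $\cU\res\lambda$, $\cC_\lambda$, $A\cap\lambda$. By elementarity, $A\cap\lambda\in L_\beta(\cC_\lambda)$ for a countable $\beta$. Since $\cC_\lambda\in\cC$, we get $A\cap\lambda\in\cC$. If $A$ is bounded, this says that $A\in\cC$.

It remains to show that $A$ is reflected in $\cC$. Suppose not. By elementarity, $A\cap\lambda$ is not reflected in $\cC_\lambda$. By Lemma \ref{lem:facts}(2), both $\lambda$ and $A\cap\lambda$ belong to $\cP_\lambda$, and hence to $\cM^\cT_\lambda$. By Lemma \ref{lem:facts}(4), $b=[0,\lambda)_\cT$ is the only cofinal branch of $\cT\res\lambda$ whose direct limit has $\lambda$ and $A\cap\lambda$ in its wellfounded part.

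This property of $b$ is $\Sigma^1_1$ in any real coding $\cT\res\lambda$ and $A\cap\lambda$. Therefore $b\in H[g]$ whenever $g$ is $\mathrm{Col}(\omega,\lambda)$-generic over $H$. Taking two mutually generic filters, we get $b\in H$. By elementarity, $\cT$ has a cofinal branch. The same argument applies to $\cU$, contradicting Lemma \ref{lem:facts}(3).
\end{proof}

In the following game, each round must add a Woodin cardinal to the common part of a coiteration.

\begin{definition}\label{def:game}
Let $N$ be a candidate. The game $\cG(x,N)$ is played by Challenger and Defender, with reals coding the objects below. Challenger opens with a candidate $M$ that is not lined up with $N$. There follow rounds $\xi<\omega_1$.

At the start of round $\xi$ there is a coiteration $(\cT_\xi,\cU_\xi)$ of $M$ and $N$, of countable length $\eta_\xi$. We begin with the trivial coiteration and take unions at limit rounds. Round $\xi$ has three steps.
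\begin{enumerate}
\item Challenger plays a \emph{query}. This is a coiteration $(\cT,\cU)$ of countable length $\eta\geq\eta_\xi$ which extends $(\cT_\xi,\cU_\xi)$ and is of one of two kinds.
\begin{enumerate}
\item $\eta$ is a limit ordinal, and Challenger also supplies a cofinal branch $b$ of $\cT$ such that $\cM^\cT_b$ is a premouse.
\item $\eta$ is a successor ordinal, and the next step of the coiteration would produce, on the side of $N$, a structure that is not a premouse.
\end{enumerate}
\item Defender plays an \emph{answer}. This is a limit ordinal $\lambda$ with $\eta_\xi\leq\lambda\leq\eta$, together with a cofinal branch $c$ of $\cU\res\lambda$ whose direct limit is a premouse. If $\lambda<\eta$, then $c$ must differ from $[0,\lambda)_\cU$.

The coiteration $(\cT_{\xi+1},\cU_{\xi+1})$ has length $\lambda+1$. It extends $\cU\res\lambda$ by $c$. It extends $\cT\res\lambda$ by $[0,\lambda)_\cT$ if $\lambda<\eta$, and by $b$ if $\lambda=\eta$.
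\item The new coiteration is \emph{tested}. If some subset of $\delta_\lambda$ in $\cP_\lambda$ is not reflected in $\cC_\lambda$, the game ends and Challenger loses.
\end{enumerate}
The game also ends when a player fails to make a legal move, and that player loses.
\end{definition}

The set of positions at which a given player has lost is definable over $(\mathrm{HC},\in,\Sigma)$, uniformly in $x$ and $N$. Call $x$ \emph{small} if it belongs to no proper class model of $\zfc$ with a Woodin limit of Woodin cardinals.

\begin{lemma}\label{lem:countable}
If $x$ is small, then every run of $\cG(x,N)$ ends at a countable stage.
\end{lemma}

\begin{proof}
Suppose that a run lasts $\omega_1$ rounds, and let $\lambda_\xi$ be the ordinal that Defender plays in round $\xi$. These ordinals increase strictly, so the run produces a coiteration of length $\omega_1$. Let $\cC$ and $K$ be as in Lemma \ref{lem:long}. Then $x\in K$ and $\omega_1^V$ is Woodin in $K$.

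Fix $\lambda=\lambda_\xi$. By Lemmas \ref{lem:long} and \ref{lem:facts}(2), we have $\cC_\lambda=H_{\delta_\lambda}^K$, and every subset of $\delta_\lambda$ in $K$ belongs to $\cP_\lambda$. The test in round $\xi$ was passed, so $\delta_\lambda$ is Woodin in $K$. The ordinals $\delta_{\lambda_\xi}$ are cofinal in $\omega_1$, so $x$ is not small.
\end{proof}

For the rest of the section, assume that $x$ is small. Let $W$ be an inner model of $\ad$ which contains $\Sigma$ and all the reals. Winning strategies are taken in $V$. By Lemma \ref{lem:countable}, a strategy is winning as soon as it never loses at a countable stage.

\begin{lemma}\label{lem:defender}
If $N$ is a mouse of $W$, then Defender has a winning strategy in $\cG(x,N)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be an iteration strategy for $N$. Defender keeps $\cU_\xi$ according to $\Lambda$. Consider a query $(\cT,\cU)$. If $\cU$ is not according to $\Lambda$, let $\lambda$ be the first stage at which it deviates. Then $\lambda\geq\eta_\xi$, and he answers with $\lambda$ and $\Lambda(\cU\res\lambda)$. If $\cU$ is according to $\Lambda$, the query must be of the first kind, and he answers with $\eta$ and $\Lambda(\cU)$. So he always has a legal move.
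\end{proof}

\begin{lemma}\label{lem:challenger}
If some mouse $M$ of $W$ is not lined up with $N$, then Challenger has a winning strategy in $\cG(x,N)$.
\end{lemma}

\begin{proof}
Let $\Lambda\in W$ be an iteration strategy for $M$. Challenger opens with $M$ and keeps $\cT_\xi$ according to $\Lambda$. In round $\xi$ he extends the current coiteration one step at a time.

At a successor step he stops if the next model on the side of $N$ is not a premouse. This gives a query of the second kind.

At a limit step $\lambda$, let $b=\Lambda(\cT\res\lambda)$ and $R=\cM^\cT_b$. Let $A_\lambda$ be the first subset of $\delta_\lambda$, in the order of construction of $R$, that is not reflected in $\cC_\lambda$, if there is one. Suppose that $A_\lambda$ exists, and that $\cU\res\lambda$ has a cofinal branch $c$ whose direct limit is a premouse containing $\delta_\lambda$ and $A_\lambda$. Then $c$ is unique by Lemma \ref{lem:facts}(4), and he continues with $b$ and $c$. Otherwise he stops and plays a query of the first kind, with branch $b$.

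We check that he stops after countably many steps. The construction is defined from $\Lambda$, $\Sigma$, and a countable object, so it can be carried out in $W$. If it lasted $\omega_1$ steps, it would produce a coiteration of length $\omega_1$ in $W$. Let $\mu$ be the normal measure on $\omega_1$ in $W$. Then the set of all $\alpha$ which are $\cT$-below $\mu$-almost every $\beta$ is a cofinal branch of $\cT$, by normality. The same holds for $\cU$. This contradicts Lemma \ref{lem:facts}(3).

Finally, we check that he passes the test. Let $(\lambda,c)$ be a legal answer. Since $\lambda\geq\eta_\xi$, it is one of the limit steps just described, and the last model of $\cT_{\xi+1}$ is the corresponding $R$. Suppose that the new $\cP_\lambda$ contains a subset of $\delta_\lambda$ that is not reflected. Since $\cP_\lambda=R\|\gamma_\lambda$, the set $A_\lambda$ exists and belongs to $\cP_\lambda$. Hence $\delta_\lambda$ and $A_\lambda$ belong to the direct limit along $c$. So Challenger did not stop at $\lambda$, and $c$ is the branch he chose there. This contradicts the legality of the answer.
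\end{proof}

\begin{definition}
Let $\cA(x)$ be the set of candidates $N$ for which Defender has a winning strategy in $\cG(x,N)$. Let $D(x)$ be the set of reals definable, with parameters, over some $N\in\cA(x)$ that is lined up with every member of $\cA(x)$.
\end{definition}

\begin{corollary}\label{cor:D}
Every real definable over a mouse of $W$ belongs to $D(x)$. If $\cA(x)\in W$, then $D(x)$ is countable in $W$.
\end{corollary}

\begin{proof}
A mouse of $W$ belongs to $\cA(x)$ by Lemma \ref{lem:defender}. It is lined up with every member of $\cA(x)$ by Lemma \ref{lem:challenger}. This proves the first claim.

The candidates used to define $D(x)$ form a chain under end-extension, and each has a canonical wellorder. So $D(x)$ is wellorderable in $W$, and it is countable there by $\ad$.
\end{proof}

\section{Suslin representations}\label{sec:suslin}

The next theorem is in essence Steel's \cite{St08}. We include a proof of the exact version we need, for arbitrary payoffs that are Suslin in $\cW$. Assume $\Det$ throughout this section. ``Almost all'' means all but finitely many.

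\begin{theorem}\label{thm:suslin}
If $A^*$ is Suslin in $\cW$, then so is $\Game A$.
\end{theorem}

Using a recursive homeomorphism, view each real $u$ as a real $c^u$ together with a list of pairs $(z^u_n,m^u_n)\in\bR\times\{0,1\}$, for $n<\omega$. Let $(x,u)\in Z$ if
\begin{enumerate}
\item $c^u$ codes a position $p$ with $(x,p)\in A$, and
\item for each odd $\eta$ in the domain of $p$, there is an $n$ such that $z^u_n$ codes $p\res\eta$ and $m^u_n=p(\eta)$.
\end{enumerate}
The set $Z$ is Suslin in $\cW$. Fix a tree $T\in\cW$ that projects to it.

A \emph{board} is a sequence $\langle(z_\xi,m_\xi):\xi<\omega_1\rangle$ of pairs consisting of a real and a bit. It is \emph{good for $x$} if, for some $\zeta$, the real $u=z_\zeta$ satisfies $(x,u)\in Z$ and each pair $(z^u_n,m^u_n)$ occurs on the board at a round before $\zeta$. Take the least such $\zeta$. Let $\xi_n$ be the first round at which $(z^u_n,m^u_n)$ occurs, and let $f$ be the leftmost branch of $T_{x,u}$. The \emph{$n$-th value} of the board is
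\[\varphi_n=(u(n),f(n),\xi_n).\]
Values are ordered lexicographically.

If $x\in\Game A$, then a player who chooses the reals can make the board good for $x$, whatever the bits are. He follows a winning strategy in $G(A,x)$, treats the bits as the moves of Player II, and plays codes for the positions at which Player II is to move. Once he has won and at least one round has been played, he plays a suitable $u$.

\begin{definition}
For $k<\omega$ and $x,y\in\Game A$, the game $G_k(x,y)$ is played by F and S on two boards, $X$ and $Y$, for $\omega_1$ rounds.

An \emph{offer} is a pair $(i,m)$ with $i\leq k$ and $m\in\{0,1\}$, or the null offer. We call $i$ its \emph{index}. Pairs are ordered lexicographically, and the null offer is the largest. Each round goes as follows.
\begin{enumerate}
\item F plays a real on $Y$. Then S plays a real on $X$.
\item F names an offer $o$. Then S names an offer $o'\leq o$. The offer $o'$ \emph{belongs} to F if $o'=o$, and to S otherwise. If $o'$ is not null, the player to whom it does not belong \emph{accepts} or \emph{refuses} it.
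\item If $(i,m)$ is accepted, both boards receive the bit $m$. Otherwise the round is \emph{free}: F chooses the bit on $X$, and then S chooses the bit on $Y$.
\end{enumerate}
If $Y$ is not good for $y$, then S wins. If $Y$ is good for $y$ and $X$ is not good for $x$, then F wins. If both are good, we go through the \emph{levels} $\ell=0,\dots,k$ and perform the following checks in order, until one of them decides the run.
\begin{itemize}
\item If $\varphi_\ell$ differs on the two boards, S wins when it is smaller on $X$, and F wins otherwise.
\item For $e=0,\dots,\ell$, inspect the round $\xi_e$, which by now is the same on both boards. If $e=\ell$ and an offer was refused in that round, the player who refused it loses. If an offer of index $i$ was accepted in that round and $\max(e,i)=\ell$, the player to whom it belongs loses.
\end{itemize}
If no check decides the run, S wins.
\end{definition}

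These games are determined by $\Det$. Either player can make a round free. F does so by naming the null offer and refusing any offer of S. S does so by repeating the offer of F and refusing it. We call this \emph{playing freely}.

A \emph{diagram} consists of good boards $B_j$ and runs of such games, for $j<\omega$, where run $j$ uses the boards $B_j$ and $B_{j+1}$. We require that the same player P wins all the runs, and that a difference in values favors P when $B_{j+1}$ has the smaller value. We also require every round to be of one of three kinds.
\begin{itemize}
\item[(C)] For each $i$, only finitely many runs have a refusal or an accepted offer of index at most $i$ in this round. Such a round is \emph{calm}.
\item[(R)] P refuses an offer in infinitely many runs, and no offer is accepted in any run.
\item[(A)] For some $i$, an offer of index $i$ is accepted in almost all runs, and it belongs to P in infinitely many of them.
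\end{itemize}

\begin{lemma}\label{lem:diagram}
Suppose that almost all runs of a diagram are runs of games $G_k$ with $k\geq\ell$. Then $\varphi_\ell(B_j)$ is eventually constant, and only finitely many runs are decided at levels up to $\ell$. If the hypothesis holds for every $\ell$, then the eventual value of each $\xi_e$ is a calm round.
\end{lemma}

\begin{proof}
Go through the checks in order, assuming that the earlier ones decide only finitely many runs. Consider a check of $\varphi_{\ell'}$. Since P wins every run, the values $\varphi_{\ell'}(B_j)$ are nonincreasing from some point on. So they are eventually constant, and this check decides only finitely many runs.

Now consider the inspection of $\xi_e$ at level $\ell'$. The round $\xi_e$ is the same in almost all runs. If it is calm, the check decides only finitely many runs. If it is of kind (R), the check decides only finitely many runs unless $e=\ell'$. If it is of kind (A) with index $i$, the check decides only finitely many runs unless $\max(e,i)=\ell'$. In either exceptional case P would lose infinitely many runs, so these cases do not occur.

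If all levels are available, a round $\xi_e$ of kind (R) or (A) would lead to an exceptional case at some level. This proves the last claim.
\end{proof}

Write $y\prec_k x$ if F has a winning strategy in $G_k(x,y)$.

\begin{lemma}\label{lem:wf}
The relation $\prec_k$ is wellfounded on $\Game A$.
\end{lemma}

\begin{proof}
Suppose that F has winning strategies $\rho_j$ in $G_k(x_j,x_{j+1})$ for all $j$. We play S against all of them, with $X=B_j$ and $Y=B_{j+1}$ in run $j$. The reals on $B_0$ are chosen so as to make it good for $x_0$. The reals on $B_{j+1}$ are played by $\rho_j$, and we copy them in run $j+1$.

Consider one round. Let $o_j$ be the offer named by $\rho_j$, and let $o$ be the least offer that is named infinitely often. Then $o_j\geq o$ for almost all $j$. If $o$ is null, we play freely in every run, and the round is calm. Otherwise let $o=(i,m)$, and let $R$ be the set of $j$ such that $o_j>o$ and $\rho_j$ would refuse $o$ if we named it.

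If $R$ is infinite, we name $o$ in the runs $j\in R$ and play freely in the others. The round is of kind (R).

If $R$ is finite, choose $J$ such that $o_j\geq o$ and $j\notin R$ for all $j\geq J$. In these runs we name $o$, and we accept it when $o_j=o$. Thus $B_j$ receives $m$ for all $j\geq J$. In the runs $j<J$ we play freely. The round is of kind (A).

Whenever run $j$ is free, $\rho_j$ chooses the bit on $B_j$ first, and we give $B_{j+1}$ the bit it receives in run $j+1$. So the runs fit together.

F wins every run, so every board is good. We have built a diagram with P equal to F. By Lemma \ref{lem:diagram}, almost all runs are undecided after level $k$. These runs are won by S, a contradiction.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that $x_j\to x$, where $x_j\in\Game A$, and that S has a winning strategy $\pi_j$ in $G_j(x_{j+1},x_j)$ for each $j$. Then $x\in\Game A$.
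\end{lemma}

\begin{proof}
By determinacy, it suffices to defeat an arbitrary strategy $\tau$ for Player II in $G(A,x)$. We play F against all the $\pi_j$, with $X=B_{j+1}$ and $Y=B_j$ in run $j$. The reals on $B_0$ are chosen so as to make it good for $x_0$. The reals on $B_{j+1}$ are played by $\pi_j$, and we copy them in run $j+1$.

Consider one round. If the reals just played converge to a code for a position $q$ at which Player II is to move, let $m=\tau(q)$. Otherwise let $m=0$. Say that $\pi_j$ \emph{resists} an offer $o$ of index at most $j$ if, when we name $o$, it names a smaller offer or refuses $o$.

\smallskip\noindent
\emph{Case 1: Each non-null offer is resisted by only finitely many $\pi_j$.} Then there are $J$ and indices $i_j\leq j$, tending to infinity, such that $\pi_j$ accepts $(i_j,m)$ for all $j\geq J$. We name these offers, so $B_j$ receives $m$ for all $j\geq J$. In the runs $J-1,\dots,0$ we play freely, in this order, each time copying the bit already given to $B_{j+1}$. The round is calm.

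\smallskip
If Case 1 fails, let $o$ be the least non-null offer resisted by infinitely many $\pi_j$.

\smallskip\noindent
\emph{Case 2: Infinitely many $\pi_j$ refuse $o$.} We name $o$ in those runs and play freely in the others. Every run is free, so $\pi_j$ determines the bit on $B_j$ as a function of the bit on $B_{j+1}$. By K\"onig's lemma, some sequence of bits agrees with all these functions, and we use it. The round is of kind (R).

\smallskip\noindent
\emph{Case 3: Otherwise.} Then infinitely many $\pi_j$ reply to $o$ with the same offer $o'<o$. In those runs we name $o$ and accept $o'$. By the minimality of $o$, almost all other $\pi_j$ accept $o'$, and in their runs we name $o'$. Thus $o'$ is accepted in all runs from some $J$ on. We treat the runs below $J$ as in Case 1. The round is of kind (A).

\smallskip
S wins every run and $B_0$ is good, so every board is good. We have built a diagram with P equal to S. Let $u_j$ and $f_j$ be the real and the branch associated with $B_j$. By Lemma \ref{lem:diagram}, they converge pointwise to some $u$ and $f$. Then $(x,u,f)$ is a branch of $T$, so $(x,u)\in Z$. Let $p$ be the position coded by $c^u$.

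We claim that $p$ follows $\tau$. Let $\eta$ be an odd ordinal in its domain, and choose $n$ such that $z^u_n$ codes $p\res\eta$ and $m^u_n=p(\eta)$. Let $\xi$ be the eventual value of $\xi_n$. The reals played in round $\xi$ converge to $z^u_n$, so in that round $m=\tau(p\res\eta)$. The round is calm by Lemma \ref{lem:diagram}, so it falls under Case 1, and almost all boards receive $m$. Hence $p(\eta)=m^u_n=\tau(p\res\eta)$.

Since $(x,p)\in A$, the strategy $\tau$ is not winning.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suslin}]
Let $\psi_k$ be the rank function of $\prec_k$, which exists by Lemma \ref{lem:wf}. If $\psi_k(x)=\psi_k(y)$, then F has no winning strategy in $G_k(x,y)$, so S has one. Let
\[T'=\{(x\res n,\langle\psi_0(x),\dots,\psi_{n-1}(x)\rangle):x\in\Game A,\ n<\omega\}.\]
This tree is ordinal definable from a real, and its projection contains $\Game A$. Conversely, a branch of $T'$ with first coordinate $x$ yields reals $x_j\in\Game A$ which converge to $x$ and satisfy $\psi_j(x_{j+1})=\psi_j(x_j)$. By Lemma \ref{lem:limit}, $x\in\Game A$.
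\end{proof}

\section{The Largest Suslin Axiom}\label{sec:main}

We now combine the results of the two previous sections.

\begin{theorem}\label{thm:captured}
Assume $\Det$ and suppose that $\cW$ is captured. Then no real is small.
\end{theorem}

\begin{proof}
Let $\Sigma$ witness that $\cW$ is captured, and suppose that some real is small. Smallness passes upward under Turing reducibility. So there is a cone $\mathcal K$ of small reals on which clause (2) in the definition of capturing holds.

Let $E$ be the set of pairs $(x,u)$ such that $x\in\mathcal K$ and $u$ codes a candidate $N$ over $x$. It is Suslin and co-Suslin in $\cW$. Let $E_D$ be the set of pairs in $E$ for which Defender has a winning strategy in $\cG(x,N)$, and define $E_C$ in the same way for Challenger.

By Lemma \ref{lem:countable}, each of these games is open for both players. The codes of the positions at which a given player has lost form a set that is Suslin in $\cW$. Applying Theorem \ref{thm:suslin} once for each player, we see that $E_D$ and $E_C$ are both Suslin in $\cW$. By determinacy they partition $E$, so $E_D$ is also co-Suslin. It follows that the relation
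\[\{(x,y):x\in\mathcal K\text{ and }y\notin D(x)\}\]
is Suslin in $\cW$.

By Corollary \ref{cor:D}, $D(x)$ is countable for every $x\in\mathcal K$. Hence leftmost branches give a function $F\in\cW$ with $F(x)\notin D(x)$ for all $x\in\mathcal K$.

In $\cW$, the function $F$ is ordinal definable from $\Sigma$ and some real $x$, and we may take $x\in\mathcal K$. Then $F(x)$ is ordinal definable from $\Sigma$ and $x$, so it is definable over a mouse of $\cW$ over $x$. By Corollary \ref{cor:D}, $F(x)\in D(x)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that alternatives (2) and (3) fail. By Lemma \ref{lem:nonsuslin} and Theorem \ref{thm:ST}, $\cW$ is captured. By Theorem \ref{thm:captured}, $x$ is not small, which is alternative (1).
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:con}]
The consistency of a Woodin limit of Woodin cardinals implies that of $\lsa$, which in turn implies that of $\zf+\dc+\ad_\bR$ \cite{ST24}. So alternatives (1) and (2) of Theorem \ref{thm:main} give the consistency of both theories. This proves the last claim of the corollary.

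Under alternative (3), Theorem \ref{thm:Woodin}(2) gives an inner model of $\zf+\dc+\ad_\bR$. This proves (1). Item (2) follows from (1) by Steel's lower bound for $\ad_\bR$, which is stated in \cite[Section 4]{Mu23}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wlw}]
Under (a), $\cW$ is captured with $\Sigma$ empty, so Theorem \ref{thm:captured} applies.

Now let $W$ be as in (b), and suppose that $x$ is small. Take $\Sigma$ empty and consider the following game $\mathcal H$. Player II plays a code for a candidate $N$ over $x$, and loses if he fails to do so. Player I then chooses to be Challenger or Defender, and they play $\cG(x,N)$ in these roles.

By Lemma \ref{lem:countable}, $\mathcal H$ and all the games $\cG(x,N)$ are projective games of variable countable length. So they are determined. Player I wins $\mathcal H$ by choosing the winning role, and by (b) he has a winning strategy in $W$.

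A strategy $\sigma$ for Player I is winning exactly when no terminal position consistent with it is a loss for him. This condition is projective in the set of reals coding $\sigma$. If $\sigma$ is winning, then $N\in\cA(x)$ exactly when $\sigma$ chooses Defender on the codes for $N$. Thus $\cA(x)\in W$, and $D(x)$ is projective in $\sigma$ and $x$, uniformly in $\sigma$.

It follows that the set of reals which code a countable superset of $D(x)$ is $\Sigma^2_1(x)$ in $W$. It is nonempty by Corollary \ref{cor:D}. By Theorem \ref{thm:Woodin}(1), it has a member that is ordinal definable from $x$ in $W$. Diagonalizing, we get a real outside $D(x)$ that is ordinal definable from $x$ in $W$. By $\mc$, this real is definable over a mouse of $W$, contradicting Corollary \ref{cor:D}.
\end{proof}

The Mouse Set Conjecture says that $\ad^++V=L(\wp(\bR))$ implies $\mc$, unless there is an $\omega_1$-iterable premouse with a superstrong cardinal. Such a premouse has a Woodin limit of Woodin cardinals with a measurable cardinal above it. Iterating that measure out of the universe gives a proper class model. So Theorem \ref{thm:wlw} has the following consequence.

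\begin{corollary}
Assume the Mouse Set Conjecture and $\Det$. Suppose that $\cW\models\ad^+$, and that one of the following holds.
\begin{enumerate}
\item $\cW\models\Theta=\theta_0$.
\item Every projective game of variable countable length has a winning strategy that is ordinal definable from a real.
\end{enumerate}
Then there is a proper class model of $\zfc$ with a Woodin cardinal that is a limit of Woodin cardinals.
\end{corollary}

Two things therefore separate these results from M\"uller's conjecture. One is Mouse Capturing between $\lsa$ and a Woodin limit of Woodin cardinals. The other is the descriptive set theoretic hypothesis on $\cW$ in the last corollary, which we have not derived from $\Det$.

\begin{thebibliography}{99}

\bibitem{AG} J.~P. Aguilera and T. Gappo, \emph{Determinacy of games of fixed countable length}, results presented at the Berkeley Inner Model Theory Conference, June 2025.

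\bibitem{AM20} J.~P. Aguilera and S. M\"uller, \emph{The consistency strength of long projective determinacy}, J. Symb. Log. \textbf{85} (2020), 338--366.

\bibitem{GM26} T. Gappo and S. M\"uller, \emph{Long games just beyond fixed countable length}, arXiv:2601.03749, 2026.

\bibitem{Ma83} D.~A. Martin, \emph{The real game quantifier propagates scales}, Cabal Seminar 79--81, Lecture Notes in Math. 1019, Springer, 1983.

\bibitem{MS94} D.~A. Martin and J.~R. Steel, \emph{Iteration trees}, J. Amer. Math. Soc. \textbf{7} (1994), 1--73.

\bibitem{Mo09} Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second edition, Amer. Math. Soc., 2009.

\bibitem{Mu23} S. M\"uller, \emph{Determinacy axioms and large cardinals}, arXiv:2302.02248, 2023.

\bibitem{Ne04} I. Neeman, \emph{The Determinacy of Long Games}, De Gruyter, 2004.

\bibitem{Ne07} I. Neeman, \emph{Games of length $\omega_1$}, J. Math. Log. \textbf{7} (2007), 83--124.

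\bibitem{Sa15} G. Sargsyan, \emph{Hod Mice and the Mouse Set Conjecture}, Mem. Amer. Math. Soc. \textbf{236} (2015).

\bibitem{ST24} G. Sargsyan and N. Trang, \emph{The Largest Suslin Axiom}, Lecture Notes in Logic, Cambridge University Press, 2024; arXiv:2112.04396.

\bibitem{St88} J.~R. Steel, \emph{Long games}, Cabal Seminar 81--85, Lecture Notes in Math. 1333, Springer, 1988, 56--97.

\bibitem{St95} J.~R. Steel, \emph{Projectively well-ordered inner models}, Ann. Pure Appl. Logic \textbf{74} (1995), 77--104.

\bibitem{St08} J.~R. Steel, \emph{The length-$\omega_1$ open game quantifier propagates scales}, Games, Scales, and Suslin Cardinals: The Cabal Seminar, Volume I, Cambridge University Press, 2008.

\bibitem{St10} J.~R. Steel, \emph{An outline of inner model theory}, Handbook of Set Theory, Springer, 2010, 1595--1684.

\bibitem{StTr} J.~R. Steel and N. Trang, \emph{$\ad^+$, derived models, and $\Sigma_1$-reflection}, notes.

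\bibitem{Tr13} N. Trang, \emph{Generalized Solovay Measures, the HOD Analysis, and the Core Model Induction}, Ph.D. thesis, University of California, Berkeley, 2013.

\bibitem{Wo10} W.~H. Woodin, \emph{The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}, second edition, De Gruyter, 2010.

\end{thebibliography}

\end{document}
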